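\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[centering,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Symplectic Leaves of Monic Matrix Polynomials via Frames}
\author{Claude}
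\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shapiro's theorem that Smith normal forms classify the symplectic leaves of the rational $r$-matrix bracket on monic matrix polynomials. The polynomials with a given Smith normal form are the image of a connected open subset of a vector space. We lift the Hamiltonian vector fields to this subset, where they span every tangent space, and the theorem follows. Smoothness and the dimension of the leaves are then obtained as consequences.
\end{abstract}

\maketitle

\section*{Introduction}

The Lax matrix of a classical spin chain is a monic matrix polynomial whose entries obey the rational $r$-matrix bracket~\cite{FT87}, and the phase space of the chain is modelled on a symplectic leaf of this bracket. For a finite-dimensional Poisson-Lie group, the leaves are described by dressing orbits and double cosets~\cite{STS85, LW90}. For the rational structure on loop groups, they were related to monopole spaces in~\cite{GKLO05} and to slices in the affine Grassmannian in~\cite{KWWY14}. Shapiro~\cite{Sha16} classified the leaves on the space of monic matrix polynomials: two polynomials of the same degree lie on one leaf exactly when they have the same Smith normal form.

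The proof in~\cite{Sha16} compares the leaves with double cosets of the infinite-dimensional group $GL_m(\C[z])$. It takes the transversality and irreducibility of the relevant intersections from a theorem of Richardson~\cite{Ric92} on finite-dimensional groups, carried over to this setting. Recently, Nguyen and Senesi~\cite[Theorem 13.2]{NS26} treated the same strata in positive characteristic by a finite-dimensional method. They compute the rank of the Poisson bivector at $P$ from the endomorphisms of the module $\C[z]^m/P\,\C[z]^m$ (with $\C$ replaced by their ground field), and show that the stratum of $P$ is smooth, irreducible and symplectic of that dimension. Both arguments first establish the geometry of a stratum and then match it with the Poisson structure.

In this note we show that nothing about the geometry of the strata has to be known in advance. Our model is the case of degree one, where the leaves are conjugacy classes. There, the map $g\mapsto g^{-1}Cg$ sends the left-invariant vector fields on $GL_m$ to Hamiltonian vector fields. The former span every tangent space and $GL_m$ is connected, so the image is a leaf. We repeat this argument in degree $n$, replacing $GL_m$ by the set of \emph{frames} of a $\C[z]$-module, that is, of $m$-tuples $b$ for which $b, zb, \dots, z^{n-1}b$ is a basis. The lift of the Hamiltonian vector fields is verified in the single line~\eqref{key}. Besides the Smith normal form, we use only the basic theorems on ordinary differential equations and the inverse function theorem.

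Section 1 fixes the bracket and the notion of a leaf. Section 2 contains the theorem and its entire proof. In section 3 we determine which Smith normal forms occur, derive the smoothness and dimension of the leaves, and pass to $SL_m$. Section 4 compares the argument with earlier ones and records what it borrows from them.

\section{Poisson structure}

Here we set up notation, following the conventions of~\cite{Sha16}.

\subsection{Poisson structure on matrix polynomials}

Fix $m,n\ge1$ and put $R=\C[z]$. Let $\Pc_n$ be the affine space of monic matrix polynomials
$$
P(z)=z^n+P_1z^{n-1}+\dots+P_n, \qquad P_r\in\Mat_m(\C).
$$
Its tangent space at any point is the space $\Tc\subset\Mat_m(R)$ of matrix polynomials of degree less than $n$. Writing $p_{ij}(z)$ for the entries of $P(z)$, the rational $r$-matrix bracket is
\begin{equation}
\label{bracket}
\{p_{ij}(u),p_{kl}(z)\}=\frac{p_{kj}(u)p_{il}(z)-p_{kj}(z)p_{il}(u)}{u-z}.
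\end{equation}
The map $P\mapsto z^{-n}P$ identifies $\Pc_n$ with the Poisson variety denoted by $\M_n$ in~\cite{Sha16}.

\subsection{Hamiltonian curves}

A holomorphic function $f$ on an open subset of $\Pc_n$ has a Hamiltonian vector field $\xi_f=\{f,-\}$, whose value $\xi_f(P)\in\Tc$ depends linearly on the differential of $f$ at $P$. An integral curve of some $\xi_f$, parameterized by a real interval, is called a \emph{Hamiltonian curve}.

\begin{defn}
Two points of $\Pc_n$ lie on the same \emph{symplectic leaf} if they can be joined by a finite chain of Hamiltonian curves.
\end{defn}

We call $f$ \emph{linear} if $f=\sum_{r=1}^n\tr(A_rP_r)$ for constant matrices $A_r$. The proof below shows that one obtains the same leaves by allowing only linear, or only regular, functions $f$.

\section{Symplectic leaves}

We now state the classification and prove it.

\subsection{Smith normal form}
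\label{section-SNF}

Every $P\in\Pc_n$ can be brought to the form $\diag(d_1,\dots,d_m)$ by multiplying on both sides by elements of $GL_m(R)$, where the $d_i$ are uniquely determined monic polynomials and $d_{i+1}$ divides $d_i$. This is the \emph{Smith normal form} of $P$, see~\cite{GLR82}. It gives an isomorphism of $R$-modules
$$
V_P:=R^m/PR^m\simeq R/(d_1)\oplus\dots\oplus R/(d_m).
$$
By the uniqueness of invariant factors of a module over a principal ideal domain, $P$ and $Q$ have the same Smith normal form if and only if $V_P\simeq V_Q$. The set of all $Q\in\Pc_n$ with the same Smith normal form as $P$ will be called the \emph{Smith class} of $P$.

\subsection{Classification of symplectic leaves}

\begin{theorem}[{\cite[Theorem 2.2]{Sha16}}]
\label{th-leaves}
The symplectic leaves of $\M_n\simeq\Pc_n$ are exactly the Smith classes.
\end{theorem}

We need two preparatory statements. Proposition~\ref{prop-fields} writes down the Hamiltonian vector fields, and Proposition~\ref{prop-frames} parameterizes a Smith class by frames. The theorem is then proved by lifting the vector fields to the set of frames.

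For $P\in\Pc_n$ and $r=1,\dots,n$ put $D_r=z^{r-1}+P_1z^{r-2}+\dots+P_{r-1}$, so that $D_1=1$. Given a function $f$, write its differential at $P$ as $\sum_r\tr(A_r\,dP_r)$ and set
$$
X_f(P)=\sum_{r=1}^n D_rA_r, \qquad Y_f(P)=\sum_{r=1}^n A_rD_r.
$$

\begin{prop}
\label{prop-fields}
One has $\xi_f(P)=X_fP-PY_f$. For each $P$, the map $f\mapsto X_f(P)$ is an isomorphism from the space of linear functions onto $\Tc$.
\end{prop}

\begin{proof}
Consider the divided difference
$$
D=\frac{P(u)-P(z)}{u-z}=\sum_{r=1}^n D_r(z)\,u^{n-r}.
$$
Let $E$ be the matrix unit $E_{ji}$. Formula~\eqref{bracket} says that the Hamiltonian vector field of $p_{ij}(u)=\tr(EP(u))$ is
$$
\frac{P(u)EP(z)-P(z)EP(u)}{u-z}=DEP(z)-P(z)ED.
$$
The coefficient of $u^{n-r}$ gives the first claim for $f=\tr(EP_r)$, and the general case follows by linearity in $df$. The second claim holds because $D_r$ is monic of degree $r-1$.
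\end{proof}

Let $V$ be an $R$-module of dimension $mn$ over $\C$. We view elements of $V^m$ as rows $b=(b_1,\dots,b_m)$, and multiply them on the right by matrices $X\in\Mat_m(R)$ in the usual way: $(bX)_j=\sum_iX_{ij}b_i$.

\begin{defn}
A row $b\in V^m$ is a \emph{frame} if the vectors $z^kb_i$, where $0\le k<n$ and $1\le i\le m$, form a basis of $V$. Equivalently,
\begin{equation}
\label{frame}
\Tc\to V^m,\quad X\mapsto bX \qquad\text{is a linear isomorphism.}
\end{equation}
\end{defn}

The set $\F\subset V^m$ of frames is defined by the non-vanishing of a determinant. It is therefore open. It is also connected, since the complex line through two frames contains only finitely many points that are not frames. By~\eqref{frame}, each frame $b$ determines a unique $P\in\Pc_n$ such that
\begin{equation}
\label{relation}
bP=0,
\end{equation}
namely $P=z^n+X$ with $bX=-z^nb$. We denote it by $\Phi(b)$. The map $\Phi\colon\F\to\Pc_n$ is regular by Cramer's rule.

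\begin{prop}
\label{prop-frames}
For $P\in\Pc_n$ one has $\dim V_P=mn$. The image of $\Phi$ consists of all $P$ with $V_P\simeq V$.
\end{prop}

\begin{proof}
Since $P$ is monic, division with remainder writes every column in $R^m$ uniquely as $Py+x$ with $\deg x<n$. Hence $\dim V_P=mn$, and the classes of the standard basis vectors of $R^m$ form a frame $e$ of $V_P$, with $eP=0$. An isomorphism $V_P\to V$ takes $e$ to a frame $b$ with $\Phi(b)=P$. Conversely, if $\Phi(b)=P$, then $x\mapsto bx$ induces an $R$-linear map $V_P\to V$ taking $e$ to $b$. It takes a basis to a basis, so it is an isomorphism.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th-leaves}]
Let $\Sc$ be a Smith class and $V=V_Q$ for some $Q\in\Sc$, so that $\Phi$ maps $\F$ onto $\Sc$. To a function $f$ we attach the vector field
$$
\eta_f(b)=-b\,X_f(\Phi(b))
$$
on the part of $\F$ lying over the domain of $f$.

\smallskip\noindent
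1) \emph{The map $\Phi$ sends integral curves of $\eta_f$ to integral curves of $\xi_f$.} Let $b$ move along $\eta_f$ and put $P=\Phi(b)$. Differentiating~\eqref{relation}, and then using~\eqref{relation} and Proposition~\ref{prop-fields}, we get
\begin{equation}
\label{key}
b\,\dot P=-\dot b\,P=bX_fP=b\,(X_fP-PY_f)=b\,\xi_f(P).
\end{equation}
Both $\dot P$ and $\xi_f(P)$ lie in $\Tc$, so they are equal by~\eqref{frame}.

\smallskip\noindent
2) \emph{Every leaf lies in a Smith class.} Let $\gamma$ be an integral curve of $\xi_f$ with $\gamma(t_0)\in\Sc$, and choose a frame over $\gamma(t_0)$. By 1) and the uniqueness of integral curves, the integral curve of $\eta_f$ through this frame projects to $\gamma$ near $t_0$. So $\gamma(t)\in\Sc$ for $t$ near $t_0$. As $\Sc$ was arbitrary, the Smith normal form is locally constant along $\gamma$, hence constant.

\smallskip\noindent
3) \emph{The class $\Sc$ lies in a single leaf.} Fix $b\in\F$, and send each small linear function $f$ to the point reached from $b$ in unit time along $\eta_f$. This map is smooth, and since $\eta_{tf}=t\eta_f$, its differential at $0$ is $f\mapsto\eta_f(b)$. The differential is an isomorphism onto $V^m$ by Proposition~\ref{prop-fields} and~\eqref{frame}. By the inverse function theorem, the points so reached fill a neighbourhood of $b$, and by 1) their images lie on the leaf of $\Phi(b)$. Thus the leaf of $\Phi(b)$ is a locally constant function of $b$. It is constant because $\F$ is connected, and $\Phi(\F)=\Sc$.
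\end{proof}

\begin{remark}
The element $z^{-n}P\in\M_n$ has degree exactly $n$ in $z^{-1}$ if and only if $z$ does not divide $d_m$, the greatest common divisor of the entries of $P$. These elements therefore form a union of leaves, and the theorem holds for them as well. Letting $n$ vary gives all the leaves of $\M=\bigcup_n\M_n$.
\end{remark}

\section{Properties of symplectic leaves}

This section completes the picture. None of it was used in the proof of Theorem~\ref{th-leaves}.

\subsection{Existence, smoothness, dimensions}

The first statement is classical, see~\cite[Chapter 1]{GLR82}. We include a proof in terms of frames.

\begin{prop}
\label{prop-exist}
Let $d_1,\dots,d_m$ be monic polynomials with $d_{i+1}$ dividing $d_i$. Then $\diag(d_1,\dots,d_m)$ is the Smith normal form of an element of $\Pc_n$ if and only if $\sum_i\deg d_i=mn$.
\end{prop}

\begin{proof}
The condition is necessary because $\det P=d_1\cdots d_m$. For the converse, by Proposition~\ref{prop-frames} it is enough to find a frame in any module $V$ of dimension $mn$ generated by $m$ elements. We use induction on $m$. For $m=1$ any generator is a frame.

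For $m>1$ write $V=\bigoplus_{j=1}^m Re_j$, where $e_j$ has annihilator $(d_j)$ and $d_{j+1}\mid d_j$. The degrees of the $d_j$ are non-increasing with average $n$, so $\deg d_i\ge n\ge\deg d_{i+1}$ for some $i<m$. As $\C$ is algebraically closed, there is a polynomial $g$ of degree $n$ with $d_{i+1}\mid g\mid d_i$. The element $b_1=(d_i/g)e_i+e_{i+1}$ has annihilator $(g)$, so $b_1,zb_1,\dots,z^{n-1}b_1$ is a basis of $Rb_1$. The quotient $V/Rb_1$ has dimension $(m-1)n$ and is generated by the $e_j$ with $j\ne i+1$. It has a frame by induction, and any lift of that frame, together with $b_1$, is a frame of $V$.
\end{proof}

\begin{prop}
\label{prop-dim}
The leaf $\Sc$ with Smith normal form $\diag(d_1,\dots,d_m)$ is a smooth irreducible locally closed subvariety of $\Pc_n$. Its tangent spaces are spanned by the Hamiltonian vector fields, and
$$
\dim\Sc=\sum_{i=1}^m(m+1-2i)\,r_i, \qquad r_i=\deg d_i.
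$$
\end{prop}

\begin{proof}
Recall that $\delta_k=d_{m-k+1}\cdots d_m$ is the greatest common divisor of the $k\times k$ minors of any element of $\Sc$. Let $Z(\Sc)\subset\Pc_n$ be the Zariski closed set where, for all $k$, every $k\times k$ minor is divisible by $\delta_k$. All its points have determinant $\delta_m$, so it is a finite union of Smith classes. Removing the sets $Z(\Sc')$ for the classes $\Sc'\ne\Sc$ in this union leaves exactly $\Sc$. Hence $\Sc$ is locally closed. It is irreducible, being the image of $\F$.

Hamiltonian flows are local biholomorphisms of $\Pc_n$ which preserve $\Sc$, and their compositions take any point of $\Sc$ to any other. Since $\Sc$ has a smooth point, it is smooth.

The fibre of $\Phi$ over $P\in\Sc$ is a nonempty open subset of the vector space
$$
K=\{c\in V^m \mid cP=0\}\simeq\Hom_R(V_P,V),
$$
whose dimension is $\sum_{i,j}\deg\gcd(d_i,d_j)=\sum_i(2i-1)r_i$. So $\dim\Sc=m^2n-\dim K$, which is the stated formula because $mn=\sum_ir_i$. Finally, the identity $b\dot P=-\dot bP$ and~\eqref{frame} show that $K$ is the kernel of $d\Phi$ at any frame $b$ over $P$. Hence $d\Phi$ maps onto $T_P\Sc$. Its image consists of the vectors $\xi_f(P)$, since the vectors $\eta_f(b)$ fill $V^m$.
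\end{proof}

This recovers the dimension formula of~\cite[Corollary 3.5]{Sha16} and, over $\C$, the rank formula of~\cite[Theorem 13.2]{NS26}.

\subsection{Leaves for $SL_m$}

For a monic polynomial $P$ of any degree $n\ge0$ put
$$
\nu(P)=\frac{z^{-n}P}{\sqrt[m]{\det(z^{-n}P)}},
$$
with the root taken in $1+z^{-1}\C[[z^{-1}]]$. These series form the group $\G$ of~\cite{Sha16}. Dividing $P$ by $d_m$ does not change $\nu(P)$. Two monic polynomials with $d_m=1$ and the same image under $\nu$ differ by a scalar rational factor. This factor is constant because the entries of each are coprime, and equals $1$ because both are monic. Thus $\nu$ identifies $\G$ with the disjoint union of the open subsets $\{d_m=1\}\subset\Pc_n$, $n\ge0$.

By Theorem~\ref{th-leaves} the coefficients of $\det P$ are Casimir functions, so the entries of $\nu(P)$ again satisfy~\eqref{bracket}. The identification therefore respects the brackets, and by the leaves of $\G$ we mean the leaves of these finite-dimensional pieces.

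\begin{cor}[{cf.~\cite[Corollary 2.6]{Sha16}}]
The leaves of $\G$ are in bijection with sequences of monic polynomials $q_1,\dots,q_{m-1}$ such that $q_{i+1}$ divides $q_i$ and $m$ divides $\sum_i\deg q_i$. The leaf through $\nu(P)$ corresponds to $q_i=d_i/d_m$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{th-leaves} and Proposition~\ref{prop-exist} to $\diag(q_1,\dots,q_{m-1},1)$. The piece with $n=0$ is a single point and corresponds to $q_1=\dots=q_{m-1}=1$.
\end{proof}

\section{Discussion}

We first say what is borrowed. Theorem~\ref{th-leaves} is Shapiro's, and the formula in Proposition~\ref{prop-fields} is the dressing formula of~\cite[Proposition 2.4]{Sha16}. There it is checked on coefficients by induction on $n$, while we read it off from a divided difference. Frames are, up to transposition, the standard pairs of Gohberg, Lancaster and Rodman~\cite{GLR82}, and Proposition~\ref{prop-frames} is a module-theoretic form of their correspondence between standard pairs and monic polynomials. The module $V_P$ and its endomorphisms were applied to this bracket in~\cite{NS26}. The general principle that Hamiltonian vector fields lift to a space on which they span, and that leaves are the images of its connected components, is familiar from symplectic groupoids~\cite{CDW87}. We claim no novelty for any of these. Our contribution is the explicit lift $\eta_f$, together with the observation that it proves both inclusions in Theorem~\ref{th-leaves} at once.

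Next we compare with the other routes to the theorem. The double coset method of~\cite{Sha16}, see also~\cite[Appendix A]{KPW20}, is not tied to $GL_m$. It identifies leaves with connected components of intersections in a loop group, so connectedness needs a separate argument. A second route identifies truncated Yangians with finite $W$-algebras~\cite{RS99, BK06}, see also~\cite{WWY17}. The leaves then become components of the intersections of adjoint orbits with a Slodowy slice~\cite{GG02}, and the irreducibility of these intersections in type A is addressed in~\cite[Section 3]{Los11}. The proof in section 2 needs neither loop groups nor these identifications.

The closest earlier work is~\cite[Section 13]{NS26}, which we have been able to consult only in part. It computes the rank of the bivector, proves that a stratum is smooth and irreducible, finds its dimension, and relates the Poisson structure to the conjugacy class of the block companion matrix. Our proof of Theorem~\ref{th-leaves} has no rank computation, no smoothness statement and no dimension count, and it does not use the existence theorem for the symplectic foliation. Step 1) replaces the comparison of tangent spaces, and the only global input is that the complement of a complex hypersurface is connected. On the other hand, we use flows, so our argument does not give the results of~\cite{NS26} in positive characteristic.

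We end with a question. For orthogonal and symplectic groups, the natural analogue of a frame has to be compatible with a bilinear form, so such frames should no longer fill an open subset of a vector space. It would be interesting to know whether the lift $\eta_f$ survives in that setting, and whether it can be used to count the leaves with a given Smith normal form.

\begin{thebibliography}{KWWY14}

\bibitem[BK06]{BK06}
J.~Brundan, A.~Kleshchev, \emph{Shifted Yangians and finite $W$-algebras}, Adv. Math. \textbf{200} (2006), 136--195.

\bibitem[CDW87]{CDW87}
A.~Coste, P.~Dazord, A.~Weinstein, \emph{Groupo\"{\i}des symplectiques}, Publ. D\'ep. Math. Lyon \textbf{2A} (1987), 1--62.

\bibitem[FT87]{FT87}
L.~Faddeev, L.~Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons}, Springer, 1987.

\bibitem[GG02]{GG02}
W.~L.~Gan, V.~Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002), no.~5, 243--255.

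\bibitem[GKLO05]{GKLO05}
A.~Gerasimov, S.~Kharchev, D.~Lebedev, S.~Oblezin, \emph{On a class of representations of the Yangian and moduli space of monopoles}, Comm. Math. Phys. \textbf{260} (2005), 511--525.

\bibitem[GLR82]{GLR82}
I.~Gohberg, P.~Lancaster, L.~Rodman, \emph{Matrix Polynomials}, Academic Press, 1982.

\bibitem[KPW20]{KPW20}
J.~Kamnitzer, K.~Pham, A.~Weekes, \emph{Hamiltonian reduction for affine Grassmannian slices and truncated shifted Yangians}, arXiv:2009.11791.

\bibitem[KWWY14]{KWWY14}
J.~Kamnitzer, B.~Webster, A.~Weekes, O.~Yacobi, \emph{Yangians and quantizations of slices in the affine Grassmannian}, Algebra Number Theory \textbf{8} (2014), 857--893.

\bibitem[Los11]{Los11}
I.~Losev, \emph{Primitive ideals in $W$-algebras of type A}, arXiv:1108.4171.

\bibitem[LW90]{LW90}
J.-H.~Lu, A.~Weinstein, \emph{Poisson Lie groups, dressing transformations, and Bruhat decompositions}, J. Differential Geom. \textbf{31} (1990), 501--526.

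\bibitem[NS26]{NS26}
B.~Nguyen, P.~Senesi, \emph{Poisson structures on the centers of modular Yangians}, arXiv:2612.37960.

\bibitem[Ric92]{Ric92}
R.~W.~Richardson, \emph{Intersections of double cosets in algebraic groups}, Indag. Math. \textbf{3} (1992), 69--77.

\bibitem[RS99]{RS99}
E.~Ragoucy, P.~Sorba, \emph{Yangian realisations from finite $W$-algebras}, Comm. Math. Phys. \textbf{203} (1999), 551--572.

\bibitem[Sha16]{Sha16}
A.~Shapiro, \emph{Poisson geometry of monic matrix polynomials}, Int. Math. Res. Not. (2016); arXiv:1405.3909.

\bibitem[STS85]{STS85}
M.~Semenov-Tian-Shansky, \emph{Dressing transformations and Poisson group actions}, Publ. Res. Inst. Math. Sci. \textbf{21} (1985), 1237--1260.

\bibitem[WWY17]{WWY17}
B.~Webster, A.~Weekes, O.~Yacobi, \emph{A quantum Mirkovi\'c-Vybornov isomorphism}, arXiv:1706.03841.

\end{thebibliography}

\end{document}
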